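\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prob}[lemma]{Problem}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\seq}{\subseteq}
\newcommand{\Del}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Non-finitely generated projective modules over integral group
rings of soluble-by-finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
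We prove that a soluble-by-finite group $G$ is soluble if and only if
every non-finitely generated projective $\Z G$-module is $\om$-big, and
if and only if every projective $\Z G$-module requiring more than
$|G|+\aleph_0$ generators is free. The bound is attained by free abelian
groups of infinite rank, which answers a question of Linnell, Puninski
and Smith in the negative. For soluble locally polycyclic groups of
finite Hirsch number, all non-finitely generated projective modules are free.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Bass \cite{Bass} called a countably generated projective module big if
it is not finitely generated modulo any proper ideal, and he showed that
over a noetherian ring such a module is free. For integral group rings,
bigness depends on solubility. Swan \cite{Sw63} proved that the
non-finitely generated projective $\Z G$-modules are free when $G$ is
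finite and soluble, while Akasaki \cite{Aka} and Linnell \cite{Lin}
found non-free ones for every other finite group.

Linnell, Puninski and Smith \cite{LPS} carried this dichotomy over to
polycyclic-by-finite groups. They closed their paper by asking whether
every non-finitely generated projective module over the integral group
ring of an arbitrary soluble group is free. Since then P\v{r}\'{\i}hoda
\cite{Pri} and \'Alvarez, Herbera and P\v{r}\'{\i}hoda \cite{AHP} have
described the projective modules over many noetherian rings, including
$\Z G$ for finite $G$, and over certain algebras over $h$-local domains.
We know of no earlier answer to the question.

In this paper we show (see Theorem~\ref{main}) that the dichotomy holds
for all soluble-by-finite groups, once it is stated in terms of bigness.
Namely, such a group $G$ is soluble if and only if every non-finitely
generated projective $\Z G$-module is $\om$-big. It is equivalent to require
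that every nonzero projective module be a generator, or that every
projective module needing more than $|G|+\aleph_0$ generators be free.
When $G$ is polycyclic-by-finite, this and Bass's theorem give back the
main result of \cite{LPS}.

The question itself has a negative answer, even for torsion-free abelian
groups. If $G$ is free abelian of infinite rank, then some projective
$\Z G$-module requiring $|G|$ generators has no nonzero free summand (see
Theorem~\ref{example}). So the bound above is optimal. The construction
also gives a non-free projective module over $\Q[x_1,x_2,\dots]$.

On the other hand (see Theorem~\ref{hirsch}), the main theorem of
\cite{LPS} remains true as it stands for soluble-by-finite groups which
are locally polycyclic-by-finite of finite Hirsch number. This covers
all periodic soluble groups and all nilpotent groups of finite
torsion-free rank. In particular, for an abelian group the answer to the
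question is positive exactly when the torsion-free rank is finite. We do
not decide whether it is positive for all finitely generated soluble
groups.

The proofs in \cite{LPS} use the fact that $\Z G$ is noetherian and has
only finite simple quotients. Our substitute is Proposition~\ref{prim},
which reduces a proper ideal to a centre-by-locally-finite section of
$G$. Its proof adapts the classical analysis of primitive soluble linear
groups \cite{Sup}; see \cite{SW} for related work on skew linear groups.
We then lift to characteristic zero by the Fong--Swan theorem, in the
spirit of \cite{Sw63}. The counterexample is built from the tangent
module of the sphere \cite{Sw62}. The use of infinite products of spheres
to obstruct sections of infinite rank bundles goes back to Dixmier and
Douady \cite{DD}.

\section{Projective modules}

Rings have a unity, ideals are two-sided, and modules are right modules
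unless we say otherwise. For an ideal $J$ we put
$J^{\om}=\bigcap_n J^n$.

A projective $R$-module $P$ is the image of an idempotent column-finite
matrix $E$ acting on a free module of columns. Its \emph{trace}
$\Tr(P)$ is the ideal generated by the entries of $E$. The trace is
idempotent, and $P=PJ$ if and only if $\Tr(P)\seq J$ (see
\cite[Prop.~2.40]{Lam}). We call $P$ a \emph{generator} if $\Tr(P)=R$,
and \emph{$\om$-big} if $P/PJ$ is not finitely generated for any proper
ideal $J$.

Note that $P$ is finitely generated exactly when $E$ has finitely many
nonzero rows. Hence, if $R$ is a subring of $S$ and $P\otimes_R S$ is
finitely generated (or zero), then so is $P$.

\begin{fact}\label{kap}
1) {\rm (Kaplansky \cite{Kap})} Each projective module is a direct sum of
countably generated ones.

2) {\rm (Eilenberg, see \cite{Bass})} Let $\lambda$ be an infinite
cardinal. A $\lambda$-generated projective module with a summand
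$R^{(\lambda)}$ is free.

3) {\rm (Whitehead \cite{Whi})} An idempotent ideal which is finitely
generated as a left ideal is the trace of a projective module.
\end{fact}

The first part of the next lemma is a case of Smith's criterion used in
\cite[\S 6]{LPS}.

\begin{lemma}\label{smith}
Let $P$ be projective and let $P/PJ$ be finitely generated.

1) $P/PJ^{\om}$ is finitely generated.

2) If $J$ is a directed union of ideals $J_{\alpha}$, then for some
$\alpha$ the module $P/PJ_{\alpha}$ is the direct sum of a finitely
generated module and a module $Q$ with $Q=QJ$.
\end{lemma}
\begin{proof}
Write $P=P_0+PJ$ with $P_0$ finitely generated. Take a dual basis
$(x_i,f_i)$ of $P$ and a finite set $I$ such that $f_i(P_0)=0$ for
$i\notin I$.

1) We have $P=P_0+PJ^n$ for all $n$, so $f_i(P)\seq J^{\om}$ for
$i\notin I$. Thus $P=\sum_{i\in I}x_iR+PJ^{\om}$.

2) The endomorphism $\theta=\sum_{i\in I}x_if_i$ fixes $P_0$, so
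$(1-\theta)P\seq PJ$. Choose $\alpha$ with $(1-\theta)x_i\in PJ_{\alpha}$
for all $i\in I$. Then $\theta$ is idempotent on $P/PJ_{\alpha}$ and has
finitely generated image. Its kernel $Q$ is a direct summand lying in
$(P/PJ_{\alpha})J$, so $Q=QJ$.
\end{proof}

\begin{lemma}\label{card}
Let $\kappa$ be an infinite cardinal with $|R|\le\kappa$, and suppose that
all nonzero projective $R$-modules are generators. Then a projective
module $P$ that is not $\kappa$-generated is free.
\end{lemma}
\begin{proof}
Write $P$ as a direct sum of $\lambda>\kappa$ nonzero countably generated
modules $P_i$. For each $i$ choose $x_{i1},\dots,x_{in}\in P_i$ and maps
$f_{i1},\dots,f_{in}\colon P_i\to R$ with $\sum_k f_{ik}(x_{ik})=1$. Call
the tuple $(f_{ik}(x_{ik}))_k$ the type of $i$. If distinct indices
$i_1,\dots,i_n$ share a type of length $n$, then $\sum_k f_{i_kk}$ maps
$P_{i_1}\oplus\dots\oplus P_{i_n}$ onto $R$.

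There are at most $\kappa$ types. After discarding those that occur only
finitely often, we can split the remaining indices into $\lambda$ such
finite families. So $R^{(\lambda)}$ is a summand of $P$, and
Fact~\ref{kap} applies.
\end{proof}

Let $\p$ be a prime ideal of a noetherian ring $R$, and let $Q_{\p}$ be
the Goldie quotient ring of $R/\p$. For a finitely generated module $M$
put $r_{\p}(M)={\rm length}(M\otimes_RQ_{\p})/{\rm length}(Q_{\p})$. We
need Stafford's stable Forster--Swan theorem, in a weakened form, and his
continuity theorem.

\begin{fact}[\cite{Sta}; for 2) see also \cite{Goo}]\label{staff}
Let $R$ be a right and left noetherian ring of Krull dimension at most
$d$, and let $M$ be a finitely generated module.

1) Let $g\ge0$ be an integer with $r_{\p}(M)\le g$ for all $\p$. If
$m_1,\dots,m_t$ generate $M$ and $t>g+d+1$, then there are $c_i\in R$
such that the elements $m_i+m_tc_i$, $i<t$, generate $M$.

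2) Given $\p$ and $\eps>0$, there is an ideal $I\supsetneq\p$ such that
$|r_{\mathfrak q}(M)-r_{\p}(M)|<\eps$ for all primes
$\mathfrak q\supseteq\p$ not containing $I$.
\end{fact}

\section{Groups}

We write $G'$ for the derived subgroup of $G$. We use freely that
periodic soluble groups are locally finite, that polycyclic groups are
residually finite, and that soluble groups are amenable. By Schur's
theorem, if $G$ is locally finite modulo its centre, then $G'$ is locally
finite. A locally polycyclic-by-finite group has \emph{finite Hirsch
number} if the Hirsch numbers of its finitely generated subgroups are
bounded.

The following lemma is a finitely generated counterpart of the lemma on
perfect normal subgroups in \cite[\S 3]{LPS}.

\begin{lemma}\label{perfect}
A soluble-by-finite group $G$ that is not soluble has a nontrivial
finitely generated perfect subgroup.
\end{lemma}
\begin{proof}
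This is clear for finite $G$. By induction on the derived length of a
soluble normal subgroup of finite index, we may assume that $G$ has an
abelian normal subgroup $A$ such that $G/A$ contains a nontrivial
finitely generated perfect subgroup $L/A$. Take a finitely generated $K$
with $KA=L$, and put $B=K\cap A$. Then $K=K''B$, so $K/K''$ is abelian.
Hence $K'$ is perfect, and it is nontrivial.

Choose a finitely generated $H\le K'$ with $K=HB$. As $K$ is finitely
generated, $K=HB_0$ for some finitely generated $\Z H$-submodule $B_0$ of
$B$. Then $K'=H[B_0,H]$. The $\Z H$-module $[B_0,H]$ is generated by the
commutators of generators of $B_0$ with generators of $H$. So $K'$ is
finitely generated.
\end{proof}

Let $\mathcal W$ be the ring of Witt vectors of $\Fp$. It is a discrete
valuation ring with maximal ideal $p\mathcal W$.

\begin{fact}\label{fong}
If $F$ is a finite soluble group and $V$ is a simple $\Fp F$-module, then
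$V\cong L/pL$ for some $\mathcal WF$-lattice $L$.
\end{fact}

Indeed, by Isaacs's refinement \cite{Isa} of the Fong--Swan theorem, the
Brauer character of $V$ lifts to a character whose values lie in a field
generated by roots of unity of order prime to $p$. The fraction field of
$\mathcal W$ contains these roots and has zero Brauer group \cite{Ser}.
So the character is afforded by a lattice over $\mathcal W$.

\section{Integral group rings}

We first recall what is known in the polycyclic case.

\begin{fact}[see \cite{MR} and \cite{Ros}]\label{ros}
Let $H$ be polycyclic of Hirsch number $h$. Then $\Z H$ is noetherian of
Krull dimension $h+1$, its simple modules are finite, and its prime
ideals are intersections of maximal ideals.
\end{fact}

For a ring $\La$ and a normal subgroup $A$ of $G$, let $\Del(A)$ be the
kernel of $\La G\to\La[G/A]$. We call $\La$ \emph{separated} if its
additive group is torsion-free and $\bigcap_np^n\La=0$ for each prime $p$.

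\begin{lemma}\label{resnil}
Let $A$ be an abelian normal subgroup of $G$. Then $\Del(A)^{\om}=0$ in
$\La G$ in each of the following cases:

1) $A$ and the additive group of $\La$ are torsion-free;

2) $\La$ is separated, and $A$ is a finite or elementary abelian
$p$-group.
\end{lemma}
\begin{proof}
Decomposing along the cosets of $A$, we may assume that $G=A$.

1) Let $r=\sum\lambda_aa\ne0$, and choose a homomorphism
$\phi\colon A\to\Q$ that is injective on the support of $r$. The map
$a\mapsto\exp(\phi(a)z)$ extends to $\La A\to(\La\otimes\Q)[[z]]$ and
kills $\Del(A)^{\om}$. By Vandermonde's determinant it does not kill $r$.

2) If $A$ is finite, some power of $\Del(A)$ lies in $p\La A$. If $A$ is
elementary, each of its finite subgroups is a retract.
\end{proof}

For $H\le G$, let $\pi_H\colon\La G\to\La H$ delete the terms outside $H$.
This map takes ideals to ideals. We have
$\pi_H(rs)=\sum_t\pi_H(rt^{-1})\pi_H(ts)$, where $t$ runs over a right
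transversal of $H$. Therefore $\pi_H(J^{\om})\seq\pi_H(J)^{\om}$.

\begin{prop}\label{prim}
Let $G$ be soluble, let $\La$ be $\Z$ or $\Q$, and let $J$ be a proper
ideal of $\La G$. Then there are a subgroup $H$ and a maximal ideal
$M\supseteq\pi_H(J)$ of $\La H$ such that the image $\Ga$ of $H$ in
$\La H/M$ is locally finite modulo its centre.
\end{prop}
\begin{proof}
Elements of $J$ have finite support. So the subgroups $H$ with
$1\notin\pi_H(J)$ are closed under intersections of chains, and we may
choose a minimal one. Let $M$ be any maximal ideal containing
$\pi_H(J)$. The ring $S=\La H/M$ is simple, and it is spanned by $\Ga$
over its centre $k$. Let $Z=\Ga\cap k$ be the centre of $\Ga$.

For every proper subgroup $\Ga_0$ of $\Ga$, the minimality of $H$ gives a
relation
\begin{equation}\label{rel}
1=\sum_{g\in\Phi}c_gg,\qquad c_g\in k,\quad
\Phi\seq\Ga\setminus\Ga_0\ \text{ finite}.
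\end{equation}

\emph{Step 1. Every abelian normal subgroup $A$ of $\Ga$ is central.}

Let $D$ be the $k$-span of $A$, and let $\mathfrak n$ be its nilradical.
Then $\mathfrak nS$ is an ideal of $S$. If it were nonzero, we would have
$S=\mathfrak n_0S$ for a finitely generated, hence nilpotent, ideal
$\mathfrak n_0\seq\mathfrak n$ of $D$. This is impossible, so $D$ is
reduced.

Let $\p$ be a prime of $D$, and let $\Ga_0$ be the subgroup of all $g$
such that $gdg^{-1}-d\in\p$ for every $d\in D$. Suppose that
$\Ga_0\ne\Ga$. For each $h\in\Phi$ in \eqref{rel}, choose $d_h\in D$ with
$d_h-hd_hh^{-1}\notin\p$. The additive map
$x\mapsto xd_h-(hd_hh^{-1})x$ preserves each $Dg$ and kills $Dh$.
Applying all these maps to \eqref{rel} gives
$\prod_h(d_h-hd_hh^{-1})=0$, a contradiction. So $\Ga$ acts trivially on
$D$ modulo every prime, and therefore on $D$.

\emph{Step 2. Let $N\supseteq Z$ be normal in $\Ga$ with $W=N/Z$ abelian,
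and let $g\in\Ga$. Then $[W,g]$ is finite, and a positive power of $g$
lies in $NC_{\Ga}(N)$.}

By Step 1 the centre of $N$ is $Z$. So representatives $n_w$ of the
cosets $w\in W$ are eigenvectors for the conjugation action of $N$, with
distinct characters. Hence the $k$-span of $N$ is $B=\bigoplus_wkn_w$.
Each nonzero ideal of $B$ contains some $n_w$, so $B$ is simple.

Let $\Ga_0$ consist of the elements inducing inner automorphisms of $B$.
If $\Ga_0\neq\Ga$, then \eqref{rel} places $B$ inside the sum of the
simple $B$-bimodules $Bh$, $h\in\Phi$. Thus $B\cong Bh$ for some
$h\in\Phi$. The image $uh$ of $1$ centralizes $B$, and $u$ is a unit of
$B$. This gives $h\in\Ga_0$, a contradiction.

So there is a unit $v\in B$ with $(gng^{-1})v=vn$ for all $n\in N$. If
$U\seq W$ is the support of $v$, then $(gwg^{-1})U=Uw$ for all $w\in W$.
Thus the endomorphism $g-1$ of $W$ has finite image, contained in
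$UU^{-1}$. The endomorphism $g^e-1=(1+g+\dots+g^{e-1})(g-1)$ is
determined by the action of its first factor on this finite image, so it
takes finitely many values as $e$ varies. Hence some positive power of
$g$ centralizes $W$.

Replace $g$ by that power, and choose $v$ and $U$ accordingly. Comparing
coefficients in $(gng^{-1})v=vn$ shows that $g$ acts on $N$ as $n_w$
does, for any $w\in U$. Thus $g\in NC_{\Ga}(N)$.

\emph{Step 3.} Choose $N/Z$ maximal among the periodic abelian normal
subgroups of $\Ga/Z$. By Step 2 it suffices to prove that
$C_{\Ga}(N)=Z$. Otherwise let $N_1/Z$ be the last nontrivial term of the
derived series of $C_{\Ga}(N)/Z$. By maximality, its torsion subgroup
lies in $(N\cap C_{\Ga}(N))/Z$, which is trivial. Step 2 now shows that
$N_1/Z$ is central in $\Ga/Z$. But then $\langle n,Z\rangle$ is abelian
and normal for each $n\in N_1$, and $N_1=Z$ by Step 1. This is a
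contradiction.
\end{proof}

\begin{lemma}\label{charzero}
If $G$ is soluble and $J$ is a proper ideal of $\Z G$, then
$J^{\om}\cap\Z=0$.
\end{lemma}
\begin{proof}
Take $H$, $M$ and $\Ga$ from Proposition~\ref{prim}, and let
$m\in J^{\om}\cap\Z$. Then $m\in M^{\om}$, so we may assume that $M$
contains a prime $p$. Given $n$, there is a finitely generated $H_1\le H$
with $m\in M_1^n$, where $M_1=M\cap\Z H_1$.

The image of $H_1$ in $\Ga$ is finitely generated, soluble and
centre-by-finite, hence polycyclic. By Fact~\ref{ros}, $\Z H_1/M_1$ has a
finite simple module. So $M_1$ kills a simple module over $\Fp$ for some
finite quotient of $H_1$. Lift this module to a lattice $L$ by
Fact~\ref{fong}. Then $LM_1\seq pL$, whence $mL\seq p^nL$ and $p^n$
divides $m$. As $n$ is arbitrary, $m=0$.
\end{proof}

\begin{prop}\label{sep}
If $G$ is soluble and $J$ is a proper ideal of $\Z G$, then
$(J^{\om})^{\om}$ lies in a proper ideal $J'$ such that $\Z G/J'$ is
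separated.
\end{prop}
\begin{proof}
Put $I=J^{\om}$. By Lemma~\ref{charzero}, $\Q I$ is a proper ideal of
$\Q G$. Apply Proposition~\ref{prim} to it, obtaining $H$, $M$ and
$\Ga\seq S=\Q H/M$. By Schur's theorem, the elements of finite order in
$\Ga$ form a locally finite subgroup $T$, and $\Ga/T$ is torsion-free
abelian. Define
$$
\phi\colon\Z H\to S[\Ga/T],\qquad h\mapsto\bar h\cdot(\bar hT),
$$
where $\bar h$ is the image of $h$ in $\Ga$. It sends $\pi_H(I)$ into the
augmentation ideal. By Lemma~\ref{resnil}, $\phi$ kills $\pi_H(I^{\om})$.

Additively, the image of $\phi$ is a direct sum of copies of the subring
$\La_0$ of $S$ generated by $T$. We claim that $\La_0$ is separated. It is
torsion-free. Suppose that the ideal $\bigcap_np^n\La_0$ is nonzero. Then
it meets the $\Z$-span of a finite subgroup of $T$ nontrivially. The
$\Q$-span of that subgroup is semisimple, so the ideal contains $me$ for
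some nonzero idempotent $e$ and positive integer $m$. Thus
$(m/p^n)e\in\La_0$ for all $n$. This is impossible, because every element
of $\La_0$ is integral over $\Z$.

Now let $J'$ be the set of $r\in\Z G$ such that $\phi(\pi_H(arb))=0$ for
all $a,b\in G$. It is a proper ideal containing $I^{\om}$. The additive
group of $\Z G/J'$ embeds in a product of copies of $\phi(\Z H)$, so
$\Z G/J'$ is separated.
\end{proof}

\section{One implication}

We first treat the augmentation ideal, over an arbitrary separated
coefficient ring.

\begin{prop}\label{nak}
Let $\La$ be separated, let $G$ be soluble, and let $P$ be a projective
$\La G$-module. If $P/P\Del(G)$ is zero, or finitely generated, then so
is $P$.
\end{prop}
\begin{proof}
By induction on the derived length, it is enough to prove both statements
with $\Del(A)$ in place of $\Del(G)$, for an abelian normal subgroup $A$.

Suppose that $P=P\Del(A)$. By restriction we may assume that $G=A$. Then
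$P$ is given by an idempotent matrix $E$ with entries in $\Del(A)$.

First let $A$ be torsion-free or a $p$-group. The nonzero entries of a
column of $E$ form a vector $x$ with $x=Yx$, where $Y$ is a finite square
submatrix of $E$. There is a finitely generated $A_0\le A$ such that $x$
has entries in $\La A_0$ and $Y$ has entries in the augmentation ideal of
$\La A_0$. Lemma~\ref{resnil} now gives $x=0$. So $P=0$.

For general $A$, apply this to $P/P\Del(B)$. We see that $P=P\Del(B)$
whenever $A/B$ is torsion-free or a $p$-group. So we may assume that $A$
is periodic. Let $\pi$ be a finite set of primes, and let $A_{\pi'}$ be
the $\pi'$-component of $A$. Finitely many such steps give
$P=P\Del(A_{\pi'})$. Since $\bigcap_{\pi}\Del(A_{\pi'})=0$, we get $P=0$.

Now suppose that $P/P\Del(A)$ is finitely generated. Let $T$ be the
torsion subgroup of $A$. By Lemmas~\ref{smith} and~\ref{resnil}, applied
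over $\La[G/T]$, the module $P/P\Del(T)$ is finitely generated.

The ideal $\Del(T)$ is the directed union of the ideals $\Del(T_n)$, where
$T_n=\{t\in T\mid t^n=1\}$. By Lemma~\ref{smith}, some $P/P\Del(T_n)$ is
the direct sum of a finitely generated module and a projective module
$Q=Q\Del(T/T_n)$. By the first part of the proof, $Q=0$. Finally, $T_n$
has a finite characteristic series whose factors are elementary abelian.
Applying Lemmas~\ref{smith} and~\ref{resnil} to each factor in turn shows
that $P$ is finitely generated.
\end{proof}

\begin{theorem}\label{big}
Let $G$ be soluble, let $P$ be a projective $\Z G$-module, and let $J$ be
a proper ideal of $\Z G$. If $P/PJ$ is zero, or finitely generated, then
so is $P$.
\end{theorem}
\begin{proof}
Take $J'$ from Proposition~\ref{sep}, and put $\La=\Z G/J'$. If $P=PJ$,
then the idempotent ideal $\Tr(P)$ lies in $(J^{\om})^{\om}$, so
$P/PJ'=0$. If $P/PJ$ is finitely generated, then so is $P/PJ'$, by two
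applications of Lemma~\ref{smith}.

Embed $\Z G$ in the group ring $\La G$ by $g\mapsto(g+J')\,g$, and let
$\widetilde P=P\otimes_{\Z G}\La G$. Composing this embedding with the
augmentation of $\La G$ gives the quotient map $\Z G\to\La$. Hence
$\widetilde P/\widetilde P\Del(G)\cong P/PJ'$. By Proposition~\ref{nak},
$\widetilde P$ is zero or finitely generated, respectively. Therefore so
is $P$.
\end{proof}

\section{The other implication}

Here we follow the method of Akasaki and of \cite{LPS}. Lemma~\ref{perfect}
takes the place of the noetherian hypothesis.

\begin{prop}\label{bad}
Let $G$ be soluble-by-finite but not soluble. Then there is a nonzero
projective $\Z G$-module $P$ with $P=P\Del(G)$. No such module has a
nonzero finitely generated direct summand.
\end{prop}
\begin{proof}
Let $H$ be a subgroup given by Lemma~\ref{perfect}. The augmentation ideal
of $\Z H$ is finitely generated as a left ideal. It is idempotent, because
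its quotient by its square is $H/H'$. By Fact~\ref{kap} it is the trace of
a projective $\Z H$-module. Inducing this module to $G$ gives $P$.

Let $Q$ be a finitely generated summand of $P$, and let $N$ be a soluble
normal subgroup of finite index in $G$. By Swan \cite[Thm.~8.1]{Sw60},
$(Q/Q\Del(N))\otimes\Q$ is free over $\Q[G/N]$. Its rank is zero, since
$Q=Q\Del(G)$. Thus $Q=Q\Del(N)$, and Theorem~\ref{big} for $N$ gives $Q=0$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For a soluble-by-finite group $G$ the following are equivalent:

1) $G$ is soluble;

2) every nonzero projective $\Z G$-module is a generator;

3) every non-finitely generated projective $\Z G$-module is $\om$-big;

4) every projective $\Z G$-module that cannot be generated by
$|G|+\aleph_0$ elements is free.
\end{theorem}
\begin{proof}
By Theorem~\ref{big}, 1) implies 2) and 3). By Lemma~\ref{card}, 2)
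implies 4). If $G$ is not soluble, take $P$ from Proposition~\ref{bad}.
For $\lambda>|G|+\aleph_0$, the module $P^{(\lambda)}$ violates 2), 3)
and 4).
\end{proof}

\section{Groups of finite Hirsch number}

Bass's theorem is not available for the group rings considered here. We
will replace it by Fact~\ref{staff}, for which we need a quantitative
form of bigness.

Let $X$ be an $m\times n$ matrix over $\Z H$, and let $U$ be a nonzero
finite-dimensional left representation of $H$ over a field. Put
$$
\rk(X\mid U)=\dim(XU^n)/\dim U.
$$
Adding zero rows or columns to $X$ does not change this number.

\begin{lemma}\label{brauer}
Let $H$ be finite, and let $X$, $Y$ be matrices over $\Z H$ with $YX=X$.
Let $U$ and $U'$ be representations, each over $\C$ or $\Fp$, whose Brauer
characters at $p$ are proportional. Then
$\rk(X\mid U)\le\rk(Y\mid U')$.
\end{lemma}
\begin{proof}
Let $Y$ be $m\times m$, and let $\bar U$, $\bar U'$ be the semisimplified
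reductions modulo $p$. Neither reduction nor semisimplification increases
ranks. The modules $\bar U$ and $\bar U'$ have a common multiple. Since
$(1-Y)X=0$, we obtain
\begin{align*}
\rk(X\mid U)&\le m-\rk(1-Y\mid U)\le m-\rk(1-Y\mid\bar U)\\
&\le\rk(Y\mid\bar U)=\rk(Y\mid\bar U')\le\rk(Y\mid U').\qedhere
\end{align*}
\end{proof}

The next lemma is a form of the approximation of ranks over amenable
groups (compare \cite{Ele}). We need it uniformly in $L$, so we give a
proof.

\begin{lemma}\label{folner}
Let $G$ be soluble, let $N$ be normal in $G$, let $X$ be a matrix over
$\Z G$, and let $\eps>0$. There is a finite set $B\seq G$, containing the
supports of the entries of $X$, with the following property. Let
$B\seq H\le G$, let $L$ be a finite-dimensional complex representation of
$H$, and let $K$, $K'$ be normal subgroups of finite index in $H$ with
$K\cap B=K'\cap B=N\cap B$. Then
$$
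\rk(X\mid L\otimes\C[H/K])\le(1+\eps)\rk(X\mid L\otimes\C[H/K']).
$$
\end{lemma}
\begin{proof}
Let $\Sigma$ consist of $1$ and the supports of the entries of $X$. By
amenability, there is a finite nonempty set $\Phi\seq G$ of elements
distinct modulo $N$ such that $\Psi=\Sigma\Phi$ has at most
$(1+\eps)|\Phi|$ elements modulo $N$. Put
$B=\Sigma\cup\Psi\cup\Psi^{-1}\Psi$.

Write $F=H/K$ and $U=L\otimes\C F$. Identify $\Phi$ and $\Psi$ with their
images in $F$, and put $U_{\Omega}=L\otimes\C\Omega$ for $\Omega\seq F$.
By the choice of $B$, the numbers $|\Phi|$, $|\Psi|$ and
$a=\dim XU_{\Phi}^n$ do not depend on $K$. It suffices to show that
$V=XU^n$ satisfies
$$
a/|\Psi|\le\dim V/|F|\le a/|\Phi|.
$$

Right translations of $F$ are automorphisms of $U$. So for every $t\in F$
the space $XU_{\Phi t}^n$ has dimension $a$ and lies in
$V\cap U_{\Psi t}^m$. Order $F$ linearly, and put
\begin{align*}
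\alpha(x)&=\dim XU_{\le x}^n-\dim XU_{<x}^n,\\
\beta(x)&=\dim(V\cap U_{\le x}^m)-\dim(V\cap U_{<x}^m).
\end{align*}
Each of these functions sums to $\dim V$ over $F$. The number $\alpha(x)$
can only increase if we use just the predecessors of $x$ in $\Phi t$. The
number $\beta(x)$ can only decrease if we replace $V$ by its subspace
$XU_{\Phi t}^n$. Therefore
$$
\sum_{x\in\Phi t}\alpha(x)\le a\le\sum_{x\in\Psi t}\beta(x).
$$
Summing over $t\in F$ gives both inequalities.
\end{proof}

Now let $G$ be a countable soluble locally polycyclic group. Let $P$ be a
non-finitely generated projective $\Z G$-module given by an idempotent
$\N\times\N$ matrix $E$. Choose $n_1<n_2<\cdots$ so that the first $n_j$
columns of $E$ are supported in the first $n_{j+1}$ rows. Let $Y_j$ be
obtained from $E$ by replacing all but the first $n_j$ columns by zero.
We regard the $Y_j$ as finite matrices, and then
$$
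Y_jY_i=Y_i\qquad(i<j).
$$
Write $G$ as the union of an ascending chain of polycyclic subgroups
$G_j$ such that $Y_j$ has entries in $\Z G_j$.

\begin{prop}\label{rank}
For every $c$ there is a $j$ such that $\rk(Y_j\mid V)>c$ for all simple
left $\Z G_j$-modules $V$.
\end{prop}
\begin{proof}
Suppose not. Then for every $j$ there is a simple module $V_j$, finite by
Fact~\ref{ros}, with $\rk(Y_j\mid V_j)\le c$. After extending scalars to
an algebraic closure, some composition factor satisfies the same bound.
Lift that factor by Fact~\ref{fong} to a complex representation $L_j$ of
$G_j$ with finite image. By Lemma~\ref{brauer},
\begin{equation}\label{small}
\rk(Y_i\mid L_j)\le c\qquad(i<j).
\end{equation}

For subgroups of $G$, write $K_j\to N$ if each $g\in G$ satisfies
$g\in K_j\Leftrightarrow g\in N$ for all large $j$. Let $N$ be normal in
$G$. By residual finiteness, there are normal subgroups $K_j$ of finite
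index in $G_j$ with $K_j\to N$. Fix a nonprincipal ultrafilter
$\mathcal U$ on $\N$, and put
$$
D(N)=\sup_i\,\lim_{j\to\mathcal U}\rk(Y_i\mid L_j\otimes\C[G_j/K_j]).
$$
By Lemma~\ref{folner}, $D(N)$ does not depend on the choice of the $K_j$.
The same lemma shows that
\begin{equation}\label{lsc}
D(N)\le\liminf_s D(N_s)\quad\text{whenever normal subgroups }N_s\to N.
\end{equation}
We claim that $D(N)=D(N^*)$ whenever $N\le N^*$ are normal in $G$ and
$N^*/N$ is abelian.

First let $N^*/N$ be a $p$-group or torsion-free; in the latter case take
$p=2$. Choose ascending finite sets $B_j\seq G_j$ with union $G$. The
group $A_j=(N^*\cap G_j)/(N\cap G_j)$ is finitely generated, and
$\bigcap_eA_j^{p^e}$ is trivial. So for large $e$ the preimage $M_j$ of
$A_j^{p^e}$ satisfies $M_j\cap B_j=N\cap B_j$.

The groups $G_j/M_j$ and $G_j/(N^*\cap G_j)$ are residually finite. Hence
there is a normal subgroup $K_j\supseteq M_j$ of finite index in $G_j$
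such that, with $K_j^*=K_j(N^*\cap G_j)$,
$$
K_j\cap B_j=N\cap B_j,\qquad K_j^*\cap B_j=N^*\cap B_j.
$$
Thus $K_j\to N$ and $K_j^*\to N^*$. Since $K_j^*/K_j$ is a $p$-group, the
modules $L_j\otimes\C[G_j/K_j]$ and $L_j\otimes\C[G_j/K_j^*]$ have
proportional Brauer characters at $p$. Applying Lemma~\ref{brauer} to
$Y_{i+1}Y_i=Y_i$, in both directions, gives $D(N)=D(N^*)$.

Next let $N^*/N$ be periodic. Let $N_s/N$ be the product of its primary
components at the first $s$ primes, and let $N^s/N$ be the product of the
others. By the previous case, $D(N_s)=D(N)$ and $D(N^s)=D(N^*)$. Since
$N_s\to N^*$ and $N^s\to N$, \eqref{lsc} gives $D(N)=D(N^*)$. The claim
follows by passing through the torsion subgroup of $N^*/N$.

As $G$ is soluble, we conclude that $D(1)=D(G)$, and $D(G)\le c$ by
\eqref{small}. To compute $D(1)$ we may take $K_j$ inside the kernel of
$L_j$. Then $L_j\otimes\C[G_j/K_j]$ is a multiple of $\C[G_j/K_j]$. So
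$D(1)$ does not change if we replace every $L_j$ by the trivial
representation. The claim holds for the trivial representations too, and
it gives
$$
D(1)=\sup_i\rk(Y_i\mid\C)=\dim(P\otimes_{\Z G}\C).
$$
This dimension is infinite by Theorem~\ref{big}, a contradiction.
\end{proof}

\begin{lemma}\label{unimod}
Let $H$ be polycyclic of Hirsch number at most $h$, and let $X$ be a
$t\times n$ matrix over $R=\Z H$. If $\rk(X\mid V)>h+3$ for every simple
left $R$-module $V$, then $aXb=1$ for some row $a$ and column $b$.
\end{lemma}
\begin{proof}
Let $M=R^t/XR^n$. If $\mathfrak m$ is a maximal ideal with simple left
module $V$, then $r_{\mathfrak m}(M)=t-\rk(X\mid V)<t-h-3$. Every prime is
an intersection of maximal ideals. So Fact~\ref{staff}, 2) gives
$r_{\p}(M)\le t-h-3$ for all primes $\p$.

Apply Fact~\ref{staff}, 1) with $d=h+1$ to the images of the standard
basis $e_1,\dots,e_t$. We find that $R^t$ is generated by $XR^n$ together
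with elements $e_i+e_tc_i$, $i<t$. The row $a=(-c_1,\dots,-c_{t-1},1)$
kills these elements and maps $R^t$ onto $R$. Hence $aXR^n=R$.
\end{proof}

\begin{theorem}\label{hirsch}
Let $G$ be a soluble-by-finite group which is locally
polycyclic-by-finite of finite Hirsch number. Then the following are
equivalent:

1) $G$ is soluble;

2) every non-finitely generated projective $\Z G$-module is free;

3) every nonzero projective $\Z G$-module has a nonzero finitely
generated direct summand.
\end{theorem}
\begin{proof}
Clearly 2) implies 3), and 3) implies 1) by Proposition~\ref{bad}.

Let $G$ be soluble, and let $P$ be a non-finitely generated projective
module over $R=\Z G$. By Fact~\ref{kap}, $P$ is a direct sum of countably
but not finitely generated modules, and we may assume that it is one of
them. Then $P$ is induced from a countable subgroup, so we may also
assume that $G$ is countable. We use the notation above, and let $h$ bound
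the Hirsch numbers of the $G_j$.

Given $n$, take $j$ from Proposition~\ref{rank} with $c=n+h+3$. Then
Lemma~\ref{unimod} applies to $Y_j$ with its first $n$ rows deleted. It
provides an element $y=Y_jb$ of $P$ and a row $a$ with $ay=1$ whose first
$n$ entries are zero.

Inductively we obtain $y_k\in P$ and rows $a_k$ with $a_ky_k=1$, where
$a_k$ vanishes on the first $k$ coordinates and on the supports of
$y_1,\dots,y_{k-1}$. The rule $x\mapsto(a_kx)_k$ defines a map
$P\to R^{(\N)}$. It sends $y_k$ to the $k$th basis vector plus a
combination of earlier ones, so it is onto. By Fact~\ref{kap}, $P$ is free.
\end{proof}

\section{A non-free projective module}

It remains to show that the bound in Theorem~\ref{main} is attained, and
that the hypothesis on the Hirsch number in Theorem~\ref{hirsch} cannot
be dropped. Let $S^2$ be the unit sphere in $\R^3$.

\begin{lemma}\label{spheres}
Let $I$ be an infinite set, and let $x_{ij}$, $y_{ij}$, $z_{ij}$ $(i\in I$,
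$j\ge1)$ be pairwise commuting elements of a ring $R$. Suppose that for
each family $p=(p_{ij})$ of points of $S^2$ there is a ring homomorphism
$\eps_p\colon R\to\R$ with
$$
\bigl(1+\eps_p(x_{ij}),\ \eps_p(y_{ij}),\ \eps_p(z_{ij})\bigr)=p_{ij},
$$
and that $\eps_p(r)$ is continuous in $p$ for each $r\in R$. Then there is
a projective $R$-module whose minimal number of generators is $|I|$ and
which has no direct summand isomorphic to $R$.
\end{lemma}
\begin{proof}
Fix $i$ and omit it from the notation. Put $s_0=1$ and
$$
a_j=1+s_{j-1}x_j,\qquad s_j=a_j^2+y_j^2+z_j^2.
$$
By induction, $\eps_p(s_j)=1$, and $\eps_p$ sends $(a_j,y_j,z_j)$ to $p_j$.

Let $F$ be free on $u_j,v_j,w_j$ $(j\ge1)$, let $F'$ be free on $e_j$
$(j\ge1)$, and put $e_0=0$. Define $\alpha\colon F\to F'$ by
$$
\alpha(u_j)=e_ja_j,\qquad\alpha(v_j)=e_jy_j+e_{j-1},\qquad
\alpha(w_j)=e_jz_j.
$$
Then
\begin{align*}
\alpha(u_ja_j+v_jy_j+w_jz_j)&=e_js_j+e_{j-1}y_j,\\
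\alpha(v_{j+1}a_{j+1}-u_{j+1}y_{j+1})&=e_j+e_js_jx_{j+1}.
\end{align*}
If $e_{j-1}$ is in the image of $\alpha$, then the first formula puts
$e_js_j$ there, and the second puts $e_j$ there. So $\alpha$ is onto, and
its kernel $P_i$ is a direct summand of $F$. It contains
$v_1a_1-u_1y_1\neq0$. Thus $P=\bigoplus_{i\in I}P_i$ is projective, and
its minimal number of generators is $|I|$.

Suppose that some map $P\to R$ sends an element $\xi$ to $1$. The map
extends to the ambient free module. So no $\eps_p$ kills all the
coordinates of $\xi$. Let $\xi_{ij}(p)\in\R^3$ be the image under $\eps_p$
of the coordinates of $\xi$ at $u_{ij},v_{ij},w_{ij}$. Since $\xi\in P$,
\begin{equation}\label{tri}
p_{ij}\cdot\xi_{ij}(p)+\bigl(\text{the second entry of }
\xi_{i,j+1}(p)\bigr)=0.
\end{equation}

Let $\Omega$ be the finite set of pairs $(i,j)$ at which $\xi$ has a
nonzero coordinate, and fix the points $p_{ij}$ for $(i,j)\notin\Omega$.
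The vectors
$$
\eta_{ij}=\xi_{ij}-(p_{ij}\cdot\xi_{ij})\,p_{ij},\qquad(i,j)\in\Omega,
$$
form a continuous tangent vector field on $(S^2)^{\Omega}$. At a given
point, choose $(i,j)$ with $\xi_{ij}(p)\ne0$ and $j$ maximal. By
\eqref{tri}, $\eta_{ij}(p)=\xi_{ij}(p)\ne0$. So the field has no zeros.
This contradicts the Poincar\'e--Hopf theorem, because $(S^2)^{\Omega}$
has Euler characteristic $2^{|\Omega|}$.
\end{proof}

The lemma applies directly to a polynomial ring in infinitely many
variables over any subring of $\R$. For group rings it gives the following.

\begin{theorem}\label{example}
Let $\kappa$ be an infinite cardinal, and let $G$ contain $\kappa$
pairwise commuting elements that are linearly independent in $G/G'$. For
instance, $G$ may be free abelian of rank $\kappa$. Then there is a
projective $\Z G$-module whose minimal number of generators is $\kappa$
and which has no nonzero free direct summand.
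\end{theorem}
\begin{proof}
Label the given elements as $x_{ij}+3$, $y_{ij}+3$, $z_{ij}+3$, with
$|I|=\kappa$. Extend their images to a basis of $(G/G')\otimes\Q$. The
values that Lemma~\ref{spheres} prescribes on these elements lie in
$[1,4]$. Send the remaining basis elements to $1$. This defines a
homomorphism from $G$ to the multiplicative group of positive reals, and
hence a map $\eps_p\colon\Z G\to\R$. Each element of $G$ involves only
finitely many basis elements, so $\eps_p(r)$ is continuous in $p$. Now
apply Lemma~\ref{spheres}.
\end{proof}

Together with Theorem~\ref{hirsch}, this settles the abelian case.

\begin{cor}
Let $G$ be an abelian group. Every non-finitely generated projective
$\Z G$-module is free if and only if $G$ has finite torsion-free rank.
\end{cor}

None of the groups in Theorem~\ref{example} is finitely generated. For a
finitely generated soluble group, Theorem~\ref{main} shows that all
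uncountably generated projective modules are free, and that the other
non-finitely generated ones are $\om$-big. We have not been able to go
further, even for $\Z\wr\Z$.

\begin{prob}
Let $G$ be a finitely generated soluble group. Is every $\om$-big
countably generated projective $\Z G$-module free?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Aka} T.~Akasaki, A note on nonfinitely generated projective
$\Z\pi$-modules, Proc. Amer. Math. Soc. 86 (1982), 391.

\bibitem{AHP} R.~\'Alvarez, D.~Herbera, P.~P\v{r}\'{\i}hoda, Relatively
big projective modules and their applications to direct sum
decompositions, arXiv:2504.16568.

\bibitem{Bass} H.~Bass, Big projective modules are free, Illinois J.
Math. 7 (1963), 24--31.

\bibitem{DD} J.~Dixmier, A.~Douady, Champs continus d'espaces hilbertiens
et de $C^*$-alg\`ebres, Bull. Soc. Math. France 91 (1963), 227--284.

\bibitem{Ele} G.~Elek, The strong approximation conjecture holds for
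amenable groups, J. Funct. Anal. 239 (2006), 345--355.

\bibitem{Goo} K.~R. Goodearl, Patch-continuity of normalized ranks of
modules over one-sided Noetherian rings, Pacific J. Math. 122 (1986),
83--94.

\bibitem{Isa} I.~M. Isaacs, Lifting Brauer characters of $p$-solvable
groups, Pacific J. Math. 53 (1974), 171--188.

\bibitem{Kap} I.~Kaplansky, Projective modules, Ann. of Math. 68 (1958),
372--377.

\bibitem{Lam} T.~Y. Lam, Lectures on Modules and Rings, Springer, 1999.

\bibitem{Lin} P.~A. Linnell, Nonfree projective modules for integral group
rings, Bull. London Math. Soc. 14 (1982), 124--126.

\bibitem{LPS} P.~A. Linnell, G.~Puninski, P.~Smith, Idempotent ideals and
non-finitely generated projective modules over integral group rings of
polycyclic-by-finite groups, arXiv:math/0512446.

\bibitem{MR} J.~C. McConnell, J.~C. Robson, Noncommutative Noetherian
Rings, Wiley, 1987.

\bibitem{Pri} P.~P\v{r}\'{\i}hoda, Fair-sized projective modules, Rend.
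Semin. Mat. Univ. Padova 123 (2010), 141--167.

\bibitem{Ros} J.~E. Roseblade, Group rings of polycyclic groups, J. Pure
Appl. Algebra 3 (1973), 307--328.

\bibitem{Ser} J.-P. Serre, Local Fields, Springer, 1979.

\bibitem{SW} M.~Shirvani, B.~A.~F. Wehrfritz, Skew Linear Groups,
Cambridge Univ. Press, 1986.

\bibitem{Sta} J.~T. Stafford, Generating modules efficiently: algebraic
$K$-theory for noncommutative Noetherian rings, J. Algebra 69 (1981),
312--346.

\bibitem{Sup} D.~A. Suprunenko, Matrix Groups, Amer. Math. Soc., 1976.

\bibitem{Sw60} R.~G. Swan, Induced representations and projective modules,
Ann. of Math. 71 (1960), 552--578.

\bibitem{Sw62} R.~G. Swan, Vector bundles and projective modules, Trans.
Amer. Math. Soc. 105 (1962), 264--277.

\bibitem{Sw63} R.~G. Swan, The Grothendieck ring of a finite group,
Topology 2 (1963), 85--110.

\bibitem{Whi} J.~M. Whitehead, Projective modules and their trace ideals,
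Comm. Algebra 8 (1980), 1873--1901.

\end{thebibliography}

\end{document}
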